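\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newcommand{\vphi}{\varphi}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\p}{\partial}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\id}{\mathrm{id}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ques}[thm]{Question}

\title[Regularity of $G_2$-soliton limits]{On the regularity of limits of $G_2$-solitons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the conifold compactness theorem of Li, Ma and Zheng: pointed $C^{1,\alpha}$ convergence of complete gradient $G_2$-solitons, with locally bounded scalar curvature and potential gradient, improves along a subsequence to smooth convergence on the regular set.

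The torsion form and the soliton vector field are the two components of one $2$-form $\om$, which satisfies $d\om=\lambda\vphi$ and $\delta\om=0$. This first-order system closes the Schauder bootstrap in harmonic coordinates, starting from a $C^{1,\alpha}$ bound on the metric. The improvement of regularity needs no entropy, blow-up argument, gap theorem or Shi-type estimate.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Solitons are the expected models for singularities of the Laplacian flow of closed $G_2$-structures, so one would like to know how they behave in sequences. Li, Ma and Zheng \cite{LMZ} proved that, under natural local bounds, a non-collapsed sequence subconverges smoothly away from a set of codimension at least four. In this note we obtain their theorem from linear elliptic estimates.

A $G_2$-structure on a $7$-manifold is a positive $3$-form $\vphi$, that is, a form linearly equivalent at each point to the standard form $\vphi_0$ on $\mathbb R^7$. It determines an orientation and a metric $g=g_\vphi$. We write $Ric$ and $S$ for the Ricci and scalar curvatures, and $\Delta_\vphi=d\delta+\delta d$ for the Hodge Laplacian.

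\begin{defn}
A $G_2$-soliton $(M,\vphi,g,X)$ with constant $\lambda$ is a smooth solution of
\begin{equation}\label{soliton}
d\vphi=0,\qquad \Delta_\vphi\vphi=\lambda\vphi+L_X\vphi,\qquad g=g_\vphi .
\end{equation}
It is gradient if $X=\nabla f$, and complete if $g$ is complete.
\end{defn}

Lin \cite{Lin} showed that a compact soliton is either expanding or torsion-free. Complete non-compact gradient examples are due to Ball \cite{Ball}, Fowdar \cite{Fow}, Haskins and Nordstr\"om \cite{HN}, and others. The following class was introduced in \cite[Definition 1.3]{LMZ}.

\begin{defn}\label{moduli}
Let $\Lambda,F$ be smooth, positive, non-decreasing functions on $[0,\infty)$, and let $\underline\nu\in\mathbb R$. A pointed complete gradient $G_2$-soliton $(M,\vphi,g,f,p)$ with $f(p)=0$ belongs to $\mathcal M(\Lambda,F,\underline\nu)$ if, at every $x\in M$,
\begin{enumerate}[label=(\alph*)]
\item\label{a} $S(x)\geq-\Lambda(d(x,p))$;
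\item\label{b} $|\nabla f|(x)\leq F(d(x,p))$;
\item\label{c} $\nu(B_r(x),g,r^2)\geq\underline\nu$ for $0<r<1$,
\end{enumerate}
where $\nu$ is the local entropy recalled in Section \ref{sec:weak}.
\end{defn}

Throughout, $\lambda$ and $\alpha\in(0,1)$ are fixed. The terminology for limits is explained in Section \ref{sec:defs}. As observed in \cite[Theorem 1.5]{LMZ}, the general theory of manifolds with bounded Bakry--\'Emery curvature \cite{LLW,HLW} provides a first, rough limit.

\begin{thm}[Pointed $C^{1,\alpha}$ compactness]\label{thm:weak}
Every sequence in $\mathcal M(\Lambda,F,\underline\nu)$ with soliton constant $\lambda$ has a subsequence such that
\begin{equation}\label{weak}
(M_i,g_i,f_i,p_i)\xrightarrow{pC^{1,\alpha}}(M_\infty,g_\infty,f_\infty,p_\infty),
\end{equation}
where $M_\infty=\cR\cup\cS$ is a $C^{1,\alpha}$ singular space.
\end{thm}

The principal result of \cite{LMZ} is that \eqref{weak} can be made smooth. The bootstrap in \cite[Section 3.5]{LMZ} requires a bound on the full curvature tensor, or a H\"older bound on the torsion, before it can start. The curvature bound is obtained there from an entropy gap theorem and an $\varepsilon$-regularity theorem, both proved by blow-up, together with Shi-type estimates and an isoperimetric argument. This suggests the following question.

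\begin{ques}\label{question}
Do the soliton equations give the H\"older bound on the torsion directly?
\end{ques}

They do. If $\tau$ is the torsion form, then $\om=\tau-i_X\vphi$ satisfies
\[
(d+\delta)\,\om=\lambda\vphi .
\]
The operator on the left is elliptic and involves only one derivative of the metric. Conditions \ref{a} and \ref{b} say that $\om$ is locally bounded, and \ref{a} also bounds $\nabla\vphi$. The Schauder estimate therefore controls $\om$ in $C^{1,\alpha}$, and $\tau$ and $X$ are algebraic components of $\om$. Iterating this observation proves \cite[Theorem 1.8]{LMZ}, which we now state.

\begin{defn}
A conifold $G_2$-soliton is a $C^\infty$ singular space whose regular part carries a $G_2$-structure forming a gradient $G_2$-soliton with the given metric and potential.
\end{defn}

\begin{thm}[Conifold compactness]\label{thm:main}
Let $(M_i,\vphi_i,g_i,f_i,p_i)\in\mathcal M(\Lambda,F,\underline\nu)$ have soliton constant $\lambda$. Take any subsequence converging as in Theorem \ref{thm:weak}. Then there are a further subsequence and a smooth $G_2$-structure $\vphi_\infty$ on $\cR$ such that
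\[
(M_i,\vphi_i,g_i,f_i,p_i)\xrightarrow{pC^\infty}(M_\infty,\vphi_\infty,g_\infty,f_\infty,p_\infty),
\]
and on $\cR$ we have
\[
g_{\vphi_\infty}=g_\infty,\qquad d\vphi_\infty=0,\qquad
\Delta_{\vphi_\infty}\vphi_\infty=\lambda\vphi_\infty+L_{\nabla f_\infty}\vphi_\infty .
\]
In particular, the limit is a conifold $G_2$-soliton.
\end{thm}

The proof consists of Lemma \ref{lem:system} and Section \ref{sec:main}. In Section \ref{sec:weak} we also deduce Theorem \ref{thm:weak} from the Riemannian literature, so that no result of \cite{LMZ} is assumed. That subsection serves only to show that convergent subsequences \eqref{weak} exist.

\begin{rem}
The identities for $\om$ are known. The form $d\om=\lambda\vphi$ of the soliton equation appears in the work of Haskins and Nordstr\"om \cite{HN} and Bryant \cite{Br2}. Lotay and Wei \cite[Section 9]{LW} proved that $\delta(i_X\vphi)=0$, and this is recorded in \cite{LMZ}. Our contribution is to use the two together as an elliptic system at low regularity.
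\end{rem}

\begin{rem}
Bootstrapping in harmonic coordinates goes back to DeTurck and Kazdan \cite{DK}. For limits of Ricci shrinkers it was carried out by Li, Li and Wang \cite{LLW}, using Hamilton's conservation law. The closest use of a first-order operator that we know is by Pindiprolu \cite{Pin}. He uses harmonic spinors to show that closed $G_2$-structures on a compact manifold subconverge smoothly when their metrics are assumed to converge smoothly. On the parabolic side, He and Yan \cite{HY} recently proved pseudolocality for compact Laplacian flows with bounded torsion. We use neither of the last two results.
\end{rem}

\section{\texorpdfstring{$G_2$}{G2}-solitons}

\subsection{Torsion and curvature}
We recall the standard formulas from \cite[Sections 2 and 4]{Br1} and \cite[Section 2]{LW}. Let $\psi=\ast\vphi$. The $2$-forms split orthogonally into
\[
\Om^2_7=\{i_Y\vphi\}=\{\beta:\beta\wedge\vphi=2\ast\beta\},\qquad
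\Om^2_{14}=\{\beta:\beta\wedge\vphi=-\ast\beta\},
\]
and $\langle i_Y\vphi,i_Z\vphi\rangle=3g(Y,Z)$. If $\vphi$ is closed, its torsion form $\tau=\delta\vphi$ lies in $\Om^2_{14}$, and
\begin{equation}\label{torsion}
\nabla_a\vphi_{bcd}=-\tfrac12\,\tau_a{}^{e}\psi_{ebcd},\qquad S=-\tfrac12|\tau|^2 .
\end{equation}
On a $G_2$-soliton the metric satisfies \cite[(9.12)]{LW}
\begin{equation}\label{ricci}
R_{ab}+\tfrac12(L_Xg)_{ab}=\tfrac13(S-\lambda)g_{ab}-\tfrac12\,\tau_a{}^{c}\tau_{cb}.
\end{equation}

\subsection{A first-order system}

\begin{lem}\label{lem:system}
On a $G_2$-soliton, the $2$-form $\om=\tau-i_X\vphi$ satisfies
\begin{equation}\label{system}
d\om=\lambda\vphi,\qquad \delta\om=0 .
\end{equation}
Moreover, $X$ and $\tau$ are recovered pointwise from $\vphi$ and $\om$ by
\begin{equation}\label{recover}
g(X,Y)=-\tfrac13\langle\om,i_Y\vphi\rangle\quad\text{for all }Y,\qquad \tau=\om+i_X\vphi .
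\end{equation}
\end{lem}

\begin{proof}
Put $\beta=i_X\vphi$. Since $\vphi$ is closed, \eqref{soliton} reads $d\tau=\lambda\vphi+d\beta$, which is the first equation. Next, $\delta\tau=\delta^2\vphi=0$. Using $\beta\in\Om^2_7$, $\vphi\wedge\vphi=0$ and $\tau\in\Om^2_{14}$ in turn, we find
\[
2\,d{\ast}\beta=d\beta\wedge\vphi=d\tau\wedge\vphi=-d{\ast}\tau=0 .
\]
Hence $\delta\om=0$. Finally, \eqref{recover} holds because $\tau$ is orthogonal to every $i_Y\vphi$.
\end{proof}

\section{Compactness of \texorpdfstring{$G_2$}{G2}-solitons}

\subsection{Singular spaces and pointed convergence}\label{sec:defs}

\begin{defn}\label{singular}
A $C^{1,\alpha}$ (respectively $C^\infty$) singular space is a pointed complete length space $M_\infty=\cR\sqcup\cS$, with a locally Lipschitz function $f_\infty$, such that:
\begin{itemize}
\item $\cS$ is closed and has Hausdorff codimension at least $4$;
\item $\cR$ is dense, and is a smooth $7$-manifold with a $C^{1,\alpha}$ (respectively $C^\infty$) metric $g_\infty$ inducing the given topology and distance;
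\item a minimising geodesic that meets $\cR$ has its whole interior in $\cR$.
\end{itemize}
\end{defn}

\begin{defn}\label{convergence}
Suppose that $(M_i,g_i,f_i,p_i)$ converges to a singular space in the pointed Gromov--Hausdorff sense. The convergence is pointed $C^{1,\alpha}$ if there are open sets $\Om_i$ exhausting $\cR$ and $C^{2,\alpha}$ embeddings $\Phi_i:\Om_i\to M_i$ such that $\Phi_i(x)\to x$ locally uniformly, and
\[
\Phi_i^*g_i\to g_\infty\ \text{ in }C^{1,\alpha}_\loc(\cR),\qquad
\Phi_i^*f_i\to f_\infty\ \text{ in }C^{0,\alpha}_\loc(\cR).
\]
We write $(M_i,\vphi_i,g_i,f_i,p_i)\xrightarrow{pC^\infty}(M_\infty,\vphi_\infty,g_\infty,f_\infty,p_\infty)$ if the embeddings can be chosen smooth, and such that the pull-backs of $\vphi_i,g_i,f_i$ converge to $\vphi_\infty,g_\infty,f_\infty$ in $C^\infty_\loc(\cR)$.
\end{defn}

As usual, smoothness of the limit refers to the atlas of harmonic coordinates on $\cR$.

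\subsection{Pointed \texorpdfstring{$C^{1,\alpha}$}{C(1,alpha)} convergence}\label{sec:weak}
Write $Ric_f=Ric+\nabla^2f$ and $\Delta_f=\Delta-\langle\nabla f,\nabla\,\cdot\,\rangle$, where $\Delta$ is the Laplace--Beltrami operator. We quote three Riemannian results.

\begin{enumerate}[label=(\Alph*),leftmargin=*]
\item\label{A} \emph{Non-collapsing} \cite[Theorem 3.3]{Wang}. The local entropy $\nu(\Om,g,t)$ is the infimum of
\[
\int_\Om\big(s(Su^2+4|\nabla u|^2)-u^2\log u^2\big)\,dv-7-\tfrac72\log(4\pi s)
\]
over $0<s\leq t$ and $u\in W^{1,2}_0(\Om)$ with $\int u^2dv=1$. If $S\leq0$ and $\nu(B_r(x),g,r^2)\geq\underline\nu$, then $|B_r(x)|\geq\kappa r^7$ with $\kappa=\kappa(\underline\nu)>0$.

\item\label{B} \emph{Compactness} \cite[Theorem 10.2]{LLW}, \cite{HLW}. Consider complete pointed $7$-manifolds with smooth functions $f$ such that $f(p)=0$, $|B_1(p)|\geq v>0$ and
\[
|Ric_f|+|S|+|\nabla f|\leq K\quad\text{everywhere}.
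\]
For fixed $K$ and $v$, every sequence of these subconverges in the pointed $C^{1,\alpha}$ sense to a $C^{1,\alpha}$ singular space. The set $\cR$ consists of the points whose tangent cones are all $\mathbb R^7$.\footnote{The last property in Definition \ref{singular} is the subject of \cite{HLW}, where the basepoint is normalised to minimise $f$. This normalisation is not needed. Since $Ric_f-df\otimes df\geq-(K+K^2)g$, the limit is an $RCD(-K-K^2,8)$ space, so tangent cones taken at the same scales vary continuously along the interior of a minimising geodesic \cite{Deng}. The regular points of that interior thus form a subset which is both closed and open.}

\item\label{C} \emph{Cut-off functions} \cite[Theorem 6.33]{CC}, \cite[Lemma 1.5]{WZ}. If $M$ is complete, and $Ric_f\geq-Kg$ and $|\nabla f|\leq K$ on $B_{10R}(p)$, then there is a smooth $\eta:M\to[0,1]$, equal to $1$ on $B_R(p)$ and supported in $B_{2R}(p)$, with $|\nabla\eta|+|\Delta_f\eta|\leq C(K,R)$. The references state the hypotheses on all of $M$. Their construction solves a Dirichlet problem on $B_{2R}(p)\setminus B_R(p)$, and applies Laplacian comparison and the gradient estimate only inside $B_{10R}(p)$.
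\end{enumerate}

The bounds in Definition \ref{moduli} grow with the distance, whereas those in \ref{B} are global. We bridge this by making a large ball complete with a conformal factor, a device familiar from Hochard's work on Ricci flow \cite{Ho}.

\begin{proof}[Proof of Theorem \ref{thm:weak}]
By \eqref{torsion} and \eqref{ricci}, $|Ric_f|+|S|+|\nabla f|$ is bounded on each ball $B_{10R}(p_i)$, uniformly in $i$. By \ref{A}, the volumes $|B_1(p_i)|$ are bounded below.

Fix $R\geq3$ and drop the index $i$. Take $\eta$ from \ref{C}. On the component of $\{\eta>0\}$ containing $p$, set
\[
w=-\log\eta,\qquad \tilde g=e^{2w}g,\qquad \tilde f=f+5w .
\]
The function $w$ is proper and $\tilde g$-Lipschitz, so $\tilde g$ is complete. The Hessian of $w$ cancels in the conformal change formulas, leaving
\begin{align*}
\widetilde{Ric}_{\tilde f}&=Ric_f-5\,dw\otimes dw-dw\otimes df-df\otimes dw-(\Delta_fw)\,g,\\
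\tilde S&=\eta^2\big(S-12\Delta w-30|\nabla w|^2\big).
\end{align*}
Since $\eta|\nabla w|+\eta^2|\Delta w|\leq C$, the pairs $(\tilde g,\tilde f)$ satisfy the hypotheses of \ref{B} with constants independent of $i$.

Apply \ref{B} for $R=3,4,\dots$ and take a diagonal subsequence. The modification changes neither the data nor the distances on $B_{R/3}(p_i)$. The balls of radius $R/3$ in the successive limits therefore exhaust a pointed Gromov--Hausdorff limit $M_\infty$ of the original sequence. Their regular parts agree, and the identifications are $C^{2,\alpha}$ because they preserve distance \cite{CH}. Each condition in Definition \ref{singular} can be checked on bounded sets, so it holds for $M_\infty$. Letting $R$ increase slowly with $i$ gives the embeddings in Definition \ref{convergence}.
\end{proof}

\section{Conifold compactness}\label{sec:main}

\subsection{Interior estimates in harmonic coordinates}
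The following estimate is local, and the soliton need not be gradient.

\begin{prop}\label{prop:estimate}
Let $(\vphi,g,X)$ be a $G_2$-soliton on a ball $V\subset\mathbb R^7$ whose coordinate functions are $g$-harmonic. Suppose that
\[
(g_{ab})\geq K^{-1}I,\qquad \|g\|_{C^{1,\alpha}(V)}+\sup_V\big(|S|+|X|\big)+|\lambda|\leq K .
\]
Then, for every $k\geq0$ and $V'\Subset V$,
\[
\|g\|_{C^k(V')}+\|\vphi\|_{C^k(V')}+\|X\|_{C^k(V')}\leq C(k,\alpha,K,V',V).
\]
\end{prop}

\begin{proof}
All the tensors are smooth, so only a priori bounds are at issue. We say that a tensor is \emph{bounded in} $C^{k,\alpha}$ if its norm on each $V'\Subset V$ is at most a constant $C(k,\alpha,K,V',V)$.

In coordinates, the operator $d+\delta$ on forms of all degrees is $A^a(g)\p_a+B(g,\p g)$, with $(A^a\xi_a)^2=-|\xi|_g^2\,\id$. It is therefore a uniformly elliptic square system. For $V'\Subset V''\Subset V$, the interior Schauder estimate for such systems \cite{DN} gives
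\begin{equation}\label{schauder}
\|u\|_{C^{k+1,\alpha}(V')}\leq C\big(\|(d+\delta)u\|_{C^{k,\alpha}(V'')}+\|u\|_{C^0(V'')}\big).
\end{equation}
The constant depends on the operator only through its ellipticity and the $C^{k,\alpha}$ norms of $A^a$ and $B$, hence only through $K$ and $\|g\|_{C^{k+1,\alpha}(V'')}$.

We also use the coordinate form of \eqref{torsion} and the formula for the Ricci tensor in harmonic coordinates \cite{DK}:
\begin{align}
\p\vphi&=\Gamma\cdot\vphi+\tau\cdot\psi,\label{dphi}\\
g^{cd}\p_c\p_dg_{ab}&=-2R_{ab}+Q_{ab}(g,\p g).\label{harmonic}
\end{align}
Here $\Gamma$ denotes the Christoffel symbols, the dots are contractions, and $Q$ is quadratic in $\p g$.

We prove by induction on $k\geq0$ that
\begin{equation}\label{induction}
g\text{ is bounded in }C^{k+1,\alpha}\quad\text{and}\quad\vphi\text{ is bounded in }C^{k,\alpha}.
\end{equation}
We have $|\vphi|^2=|\psi|^2=7$, $|\tau|^2=-2S$ and $|\om|^2=-2S+3|X|^2$. So these four forms are bounded, and by \eqref{dphi} so is $\p\vphi$. This gives \eqref{induction} for $k=0$.

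Assume \eqref{induction} for some $k$.
\begin{enumerate}
\item Since $(d+\delta)\om=\lambda\vphi$, the estimate \eqref{schauder} bounds $\om$ in $C^{k+1,\alpha}$.
\item By \eqref{recover}, $\tau$ is bounded in $C^{k,\alpha}$. The same holds for $\Gamma$, $\vphi$ and $\psi$, so \eqref{dphi} bounds $\vphi$ in $C^{k+1,\alpha}$.
\item By \eqref{recover} again, $X$ is now bounded in $C^{k+1,\alpha}$. Thus \eqref{ricci} bounds $Ric$ in $C^{k,\alpha}$.
\item The scalar Schauder estimate \cite[Chapter 6]{GT}, applied to \eqref{harmonic}, bounds $g$ in $C^{k+2,\alpha}$.
\end{enumerate}
This proves \eqref{induction} for $k+1$. The bounds on $X$ were obtained in (3).
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
It remains to apply Proposition \ref{prop:estimate} in charts and to adjust the embeddings to those charts. The adjustment is the usual one in Cheeger--Gromov theory (compare \cite{GW}), and we include the details. Let $\Phi_i$ be the embeddings given by \eqref{weak}, and put $h_i=\Phi_i^*g_i$. Assertions on a compact set are understood to hold for large $i$.

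\medskip
\textbf{Step 1: harmonic charts.}
Each $q\in\cR$ lies in a small coordinate ball $B$ with a $g_\infty$-harmonic chart $x$ of class $C^{2,\alpha}$ defined near $\overline B$ \cite{DK}. Solve
\[
\Delta_{h_i}x_i=0\ \text{ in }B,\qquad x_i=x\ \text{ on }\p B .
\]
Since $\Delta_{h_i}(x_i-x)=(\Delta_{g_\infty}-\Delta_{h_i})x\to0$ in $C^{0,\alpha}(\overline B)$, we have $x_i\to x$ in $C^{2,\alpha}(\overline B)$ by \cite[Theorems 3.7, 6.6 and 6.14]{GT}. In particular, $x_i$ is a chart.

Fix a Euclidean ball $V$ with $x(q)\in V\Subset x(B)$. The inverses $y_i=x_i^{-1}$ are defined on $V$, are bounded in $C^{2,\alpha}$, and converge in $C^2$ to $y=x^{-1}|_V$. So the metrics $y_i^*h_i$ are uniformly positive and bounded in $C^{1,\alpha}(V)$.

The map $\Phi_i\circ y_i$ is the inverse of a harmonic, hence smooth, chart of $M_i$. Its image lies in a ball $B_R(p_i)$ with $R$ independent of $i$, on which
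\[
|S|\leq\Lambda(R),\qquad|\nabla f_i|\leq F(R),\qquad|f_i|\leq RF(R).
\]
Proposition \ref{prop:estimate}, together with $df_i=g_i(\nabla f_i,\cdot)$, now shows that
\begin{equation}\label{bounds}
(\Phi_i\circ y_i)^*(\vphi_i,g_i,f_i)\quad\text{is bounded in }C^k_\loc(V)\text{ for every }k.
\end{equation}

\medskip
\textbf{Step 2: smooth embeddings.}
Choose countably many of these charts, indexed by $m$, so that the balls $B^m$ are locally finite and the sets $y^m(V^m)$ cover $\cR$. The transition maps $x_i^m\circ y_i^n$ converge locally uniformly. Their components are harmonic for the metrics $(y_i^n)^*h_i$, which obey \eqref{bounds}. By the Schauder estimates,
\begin{equation}\label{transition}
x_i^m\circ y_i^n\to x^m\circ y^n\quad\text{in }C^\infty_\loc\big((y^n)^{-1}(B^m)\big).
\end{equation}
In particular, the maps $y^m$ form a smooth atlas of $\cR$, which we use from now on.

Embed $\cR$ smoothly and properly in some $\mathbb R^N$, and let $\pi$ be a smooth retraction of a neighbourhood onto $\cR$. Using a partition of unity, write the inclusion as $\sum_mu^m\circ x^m$ with $u^m\in C_c^\infty(V^m,\mathbb R^N)$. Define
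\[
\theta_i=\pi\circ\sum_mu^m\circ x_i^m,
\]
where the $m$-th term is extended by zero outside $B^m$. Only finitely many terms occur on a given compact set, so $\theta_i$ is defined there for large $i$. By Step 1 and \eqref{transition},
\[
\theta_i\to\id\ \text{ in }C^1_\loc(\cR),\qquad
\chi_i^n:=x^n\circ\theta_i\circ y_i^n\to\id\ \text{ in }C^\infty_\loc(V^n).
\]

Given open sets $\Om\Subset\Om'\Subset\cR$, the first limit shows that $\theta_i|_{\Om'}$ is eventually an embedding whose image contains $\Om$. Letting $\Om$ and $\Om'$ grow slowly with $i$, we obtain embeddings
\[
\Psi_i=\Phi_i\circ\theta_i^{-1}
\]
on an exhaustion of $\cR$, with $\theta_i^{-1}\to\id$ in $C^1_\loc$. Hence $\Psi_i(x)\to x$, $\Psi_i^*g_i\to g_\infty$ and $\Psi_i^*f_i\to f_\infty$, all locally uniformly. On compact subsets of $V^n$,
\[
\Psi_i\circ y^n=(\Phi_i\circ y_i^n)\circ(\chi_i^n)^{-1}.
\]
So $\Psi_i$ is smooth, and by \eqref{bounds} the triple $\Psi_i^*(\vphi_i,g_i,f_i)$ is bounded in $C^k_\loc(\cR)$ for every $k$.

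\medskip
\textbf{Step 3: the limit.}
By the Arzel\`a--Ascoli theorem, a subsequence satisfies
\[
\Psi_i^*(\vphi_i,g_i,f_i)\to(\vphi_\infty,g_\infty,f_\infty)\quad\text{in }C^\infty_\loc(\cR)
\]
for some smooth $3$-form $\vphi_\infty$. In particular, $g_\infty$ and $f_\infty$ are smooth, so $M_\infty$ is a $C^\infty$ singular space.

At a point of a chart, write $\Psi_i^*\vphi_i=L_i^*\vphi_0$ with $L_i\in GL(7,\mathbb R)$. Then $L_i^tL_i=\Psi_i^*g_i\to g_\infty$, so the $L_i$ subconverge to an invertible $L$ with $\vphi_\infty=L^*\vphi_0$ and $L^tL=g_\infty$. Thus $\vphi_\infty$ is positive and $g_{\vphi_\infty}=g_\infty$. The equations \eqref{soliton} pass to the smooth limit, with $X=\nabla f_\infty$. This proves Theorem \ref{thm:main}. \qed

\begin{rem}
Condition \ref{c} was used only to bound $|B_1(p_i)|$ from below in Section \ref{sec:weak}, and may be replaced by that bound. The same proof allows soliton constants $\lambda_i\to\lambda$.
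\end{rem}

\end{document}
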